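# Short proofs of supercongruences involving products of two binomial coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>3$ be a prime and let $0\le d\le (p-1)/2$. We give a short self-contained proof of Z.-W. Sun's supercongruence
$$\sum_{k=0}^{(p-1)/2}\frac{\binom{2k}k\binom{2k}{k+d}}{16^k}\equiv\left(\frac{-1}p\right)+p^2\frac{(-1)^d}4E_{p-3}\left(d+\frac12\right)\pmod{p^3}.$$
It rests on the Chu–Vandermonde identity and on power sums modulo $p$. Morley's congruence, which the original proof assumes, comes out as a special case. We also give brief proofs of Sun's companion congruence with $8^k$ in place of $16^k$, and of his congruences modulo $p^2$ for dual sequences.

## 1. Introduction

For an odd prime $p$, write $\mathbb Z_p$ for the ring of $p$-adic integers and $(\frac{\cdot}p)$ for the Legendre symbol. Congruences between polynomials are meant coefficientwise. The Euler polynomials are given by
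$$\frac{2e^{xz}}{e^z+1}=\sum_{m=0}^\infty E_m(x)\frac{z^m}{m!}.$$
Multiplying by $e^z+1$, we see that their coefficients lie in $\mathbb Z[1/2]$ and that
$$E_m(x)+E_m(x+1)=2x^m.\tag{1.1}$$
Also $E_m(0)=0$ for even $m>0$, because $2/(e^z+1)-1$ is an odd function.

Our main purpose is to give a simpler proof of the following result [S2, Theorem 1.2].

**Theorem 1.1** (Z.-W. Sun). *For every prime $p>3$ and every integer $d$ with $0\le d\le(p-1)/2$,*
$$\sum_{k=0}^{(p-1)/2}\frac{\binom{2k}k\binom{2k}{k+d}}{16^k}\equiv\left(\frac{-1}p\right)+p^2\frac{(-1)^d}4E_{p-3}\left(d+\frac12\right)\pmod{p^3}.\tag{1.2}$$

*Remark* 1.1. The case $d=0$ first appeared in [S1], with a computer-assisted proof. The case $d=(p-1)/2$ is Morley's congruence [M]
$$\binom{p-1}{(p-1)/2}\equiv(-1)^{(p-1)/2}4^{p-1}\pmod{p^3}.$$
Morley obtained it from trigonometric integrals, and later proofs use Bernoulli numbers or double harmonic sums (see [AC]).

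The only earlier proof of (1.2) for all $d$ that we know is the one in [S2]. It finds a closed form for the difference of the sums belonging to $d$ and $d+1$, and then quotes Morley's congruence as the initial value. We need neither step. We view the sum as the constant term of an even polynomial whose values at $\frac12,\frac32,\ldots,\frac p2$ are all $0$ or $\pm1$. The value at $p/2$ gives the main term of (1.2). The other values, needed only modulo $p$, give the Euler polynomial.

*Remark* 1.2. The products (2.1) below are classical and already occur in [M]. Evaluating them at $p/2$ is how Tauraso [T] and Z.-H. Sun [Su1] proved the case $d=0$ modulo $p^2$. They are expanded modulo $p^3$ in [HHT], where the $p^2$-term is treated through congruences for sums weighted by harmonic numbers. What we add is to read that term off from the remaining half-integer values, by the standard device of summing over the nonzero residues.

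The next result contains [S2, Theorem 1.3(ii)], which is its first case.

**Theorem 1.2.** *Let $p=2n+1$ be a prime and let $d\in\{0,\ldots,n\}$. Then, modulo $p$,*
$$\sum_{k=0}^{n}\frac{\binom{2k}k\binom{2k}{k+d}}{8^k}\equiv\begin{cases}0&\text{if } n-d\text{ is odd},\\[2pt] \left(\frac{-2}p\right)\binom n{(n-d)/2}&\text{if } n-d\text{ is even}.\end{cases}\tag{1.3}$$

*Remark* 1.3. In [S2] the vanishing is derived from a second-order recurrence produced by Zeilberger's algorithm. We use only the binomial theorem.

The dual of a sequence $(a_k)_{k\ge0}$ is the sequence with terms $a_k^*=\sum_{j=0}^k\binom kj(-1)^ja_j$. Sun's theorem on dual sequences [S2, Theorem 1.4] was extended by Z.-H. Sun [Su2] to an arbitrary parameter, and we prove it in that form.

**Theorem 1.3** (Z.-W. Sun, Z.-H. Sun). *Let $p$ be an odd prime, let $\alpha\in\mathbb Z_p$, and let $r\in\{0,\ldots,p-1\}$ be congruent to $\alpha$ modulo $p$. Put*
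$$t_k=\binom\alpha k\binom{-1-\alpha}k\qquad\text{and}\qquad f(x)=\sum_{k=0}^{p-1}t_kx^k.$$
*Then*
$$f(1-x)\equiv(-1)^rf(x)\pmod{p^2}.\tag{1.4}$$

**Corollary 1.1** ([S2, Theorem 1.4 and Corollary 1.3]). *Let $p>3$ be a prime, and let $(t_k,\delta)$ be one of*
$$\left(\frac{\binom{3k}k\binom{2k}k}{27^k},\Big(\frac p3\Big)\right),\qquad\left(\frac{\binom{4k}{2k}\binom{2k}k}{64^k},\Big(\frac{-2}p\Big)\right),\qquad\left(\frac{\binom{6k}{3k}\binom{3k}k}{432^k},\Big(\frac{-1}p\Big)\right).$$
*For all $a_0,\ldots,a_{p-1}\in\mathbb Z_p$ we have*
$$\sum_{k=0}^{p-1}t_ka_k\equiv\delta\sum_{k=0}^{p-1}t_ka_k^*\pmod{p^2}.\tag{1.5}$$
*Moreover, $p^2$ divides $\sum_{k=0}^{p-1}t_k/2^k$ if $\delta=-1$, and it divides $\sum_{k=0}^{p-1}kt_k/2^k$ if $\delta=1$.*

*Remark* 1.4. When every $a_k$ is $1$, (1.5) gives three conjectures of Rodriguez-Villegas settled by Mortenson [Mo]. The proof of (1.5) in [S2] starts from Mortenson's theorem, while [Su2] argues by induction on $r$ from a three-term recurrence.

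Pan, Tauraso and Wang [PTW, Section 2] proved (1.4) at $x=1$ quickly, by evaluating the sum exactly at $\alpha=r$ and $\alpha=r-p$. Guo [G] used the same idea for $q$-analogues. Combined with the parity of the Legendre polynomials, that argument also yields (1.4).

Our proof is of similar length, but it needs no summation or transformation formula. The fact that a truncated hypergeometric series satisfies its differential equation modulo $p$ goes back at least to Igusa [I]. A different symmetry of the hypergeometric equation, $x\mapsto1/x$, underlies the supercongruences of Beukers and Delaygue [BD].

Theorems 1.1 and 1.2 are proved in Section 2. Section 3, which is independent of it, treats Theorem 1.3 and Corollary 1.1.

## 2. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* Write $p=2n+1$. For $0\le k\le n$ let
$$w_k(x)=(-1)^k\binom{x-\frac12+k}{2k}=\frac1{(2k)!}\prod_{i=0}^{k-1}\left(\Big(i+\frac12\Big)^2-x^2\right).\tag{2.1}$$
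This is an even polynomial with $w_k(0)=\binom{2k}k/16^k$, and its coefficients lie in $\mathbb Z_p$ since $2k<p$. Hence
$$F(x):=\sum_{k=d}^n\binom{2k}{k+d}w_k(x)=c_0+c_1x^2+\cdots+c_nx^{2n}\qquad(c_i\in\mathbb Z_p),$$
and $c_0$ is the left-hand side of (1.2).

Let $j\in\{0,\ldots,n\}$. As $w_k(j+\frac12)=0$ for $k>j$, we have $F(j+\frac12)=0$ if $j<d$. For $d\le k\le j$,
$$(-1)^k\binom{j+k}{2k}\binom{2k}{k+d}=(-1)^k\binom{j-d}{j-k}\binom{j+k}{k+d}=(-1)^d\binom{j-d}{j-k}\binom{d-j-1}{k+d}.$$
Summing over $k$ by the Chu–Vandermonde identity $\sum_i\binom ui\binom v{m-i}=\binom{u+v}m$, we get
$$F\Big(j+\frac12\Big)=(-1)^d\binom{-1}{j+d}=(-1)^j\qquad(d\le j\le n).\tag{2.2}$$
The case $j=n$ says that $F(p/2)=(-1)^n=(\frac{-1}p)$. Therefore
$$c_0\equiv\left(\frac{-1}p\right)-\frac{p^2}4c_1\pmod{p^4}.\tag{2.3}$$

It remains to find $c_1$ modulo $p$. The sum $\sum_{x=1}^{p-1}x^m$ is congruent to $-1$ modulo $p$ if $p-1\mid m$, and to $0$ otherwise. Since $p>3$, the only multiple of $p-1$ among the exponents $p-3,p-1,\ldots,2p-4$ of $x^{p-3}F(x)$ is $p-1$ itself. Moreover, $x^{p-3}F(x)$ is even, and the numbers $\pm(j+\frac12)$ with $0\le j<n$ represent each nonzero residue class once. Using the values of $F$ found above and then telescoping by (1.1), we obtain
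$$\begin{aligned}-c_1&\equiv\sum_{x=1}^{p-1}x^{p-3}F(x)\equiv2\sum_{j=d}^{n-1}(-1)^j\Big(j+\frac12\Big)^{p-3}\\&=(-1)^dE_{p-3}\Big(d+\frac12\Big)-(-1)^nE_{p-3}\Big(\frac p2\Big)\pmod p.\end{aligned}$$
Here $E_{p-3}(p/2)\equiv E_{p-3}(0)=0\pmod p$. Substituting into (2.3) gives (1.2). $\square$

*Proof of Theorem 1.2.* For $0\le k\le n$ we have $\binom{2k}k/(-4)^k=\binom{-1/2}k\equiv\binom nk\pmod p$. Also, $\binom{2k}{k+d}$ is the coefficient of $z^d$ in $(z+2+z^{-1})^k=z^{-k}(1+z)^{2k}$. So the sum in (1.3) is congruent modulo $p$ to the coefficient of $z^d$ in
$$\sum_{k=0}^n\binom nk\left(-\frac{z+2+z^{-1}}2\right)^k=\frac{(z+z^{-1})^n}{(-2)^n}.$$
Since $(-2)^n\equiv(\frac{-2}p)\pmod p$, this proves (1.3). $\square$

## 3. Proofs of Theorem 1.3 and Corollary 1.1

*Proof of Theorem 1.3.* Binomial coefficients of $p$-adic integers are $p$-adic integers, so every $t_k$ lies in $\mathbb Z_p$. We have $t_0=1$ and
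$$(k+1)^2t_{k+1}=(k-\alpha)(k+1+\alpha)t_k\qquad(k\ge0).\tag{3.1}$$
For $g=\sum_kg_kx^k\in\mathbb Z_p[x]$ define
$$Lg:=\big(x(1-x)g'\big)'+\alpha(\alpha+1)g=\sum_{k\ge0}\big((k+1)^2g_{k+1}-(k-\alpha)(k+1+\alpha)g_k\big)x^k.$$
By (3.1), $Lf=-p^2t_px^{p-1}\equiv0\pmod{p^2}$. Conversely, if $\deg g<p$ and $Lg\equiv0\pmod{p^2}$, then $g\equiv g(0)f\pmod{p^2}$, because $(k+1)^2$ is a unit for $0\le k\le p-2$.

The operator $L$ commutes with the substitution $x\mapsto1-x$. We may therefore take $g(x)=f(1-x)$, which gives
$$f(1-x)\equiv f(1)f(x)\pmod{p^2}.\tag{3.2}$$
Setting $x=1$ yields $f(1)^2\equiv1\pmod{p^2}$. As $p$ is odd, $f(1)\equiv\pm1\pmod{p^2}$.

To fix the sign, note from (3.1) that the reduction of $f$ modulo $p$ has degree exactly $\min\{r,p-1-r\}$, which has the parity of $r$. Comparing leading coefficients in (3.2) modulo $p$, we find $f(1)\equiv(-1)^r\pmod p$. Hence $f(1)\equiv(-1)^r\pmod{p^2}$, and (3.2) becomes (1.4). $\square$

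*Proof of Corollary 1.1.* Take $m=3,4,6$ in the three cases respectively. Then $t_0=1$ and
$$\frac{t_{k+1}}{t_k}=\frac{(k+1/m)(k+1-1/m)}{(k+1)^2},$$
so by (3.1) these $t_k$ are the ones in Theorem 1.3 with $\alpha=-1/m$.

If $p\equiv1\pmod m$, then $r=\lfloor p/m\rfloor$. Otherwise $p\equiv-1\pmod m$ and $r=p-1-\lfloor p/m\rfloor$. Thus $(-1)^r=(-1)^{\lfloor p/m\rfloor}$, and this equals $\delta$, as one sees from the residue of $p$ modulo $2m$.

The $\mathbb Z_p$-linear map sending $x^k$ to $a_k$ sends $(1-x)^k$ to $a_k^*$, so it turns (1.4) into (1.5). Finally, evaluating (1.4) and its derivative at $x=1/2$ gives
$$(1-\delta)f\Big(\frac12\Big)\equiv(1+\delta)f'\Big(\frac12\Big)\equiv0\pmod{p^2},$$
from which the last assertion follows. $\square$
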